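\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\begin{document}

\title{Degenerate time inhomogeneous SDEs with scalar noise:\\ an elementary proof of the existence of local densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of a theorem of H\"opfner, L\"ocherbach and Thieullen: a diffusion with time dependent drift and locally smooth coefficients, driven by one Brownian motion, has a continuous density near every point where the weak H\"ormander condition holds. The proof uses neither Malliavin calculus nor any hypoellipticity theorem. We replace Norris' lemma by the mean value theorem, applied to triangles inscribed in the Brownian graph, and we integrate by parts in a single real variable. The density obtained is $C^\infty$, and it depends continuously on the starting point in the state space.
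\end{abstract}

\section{Introduction}

Stochastic models of a neuron lead to systems in which a single source of noise feeds several coupled variables. Their drift depends on time, their coefficients are not globally Lipschitz, and the H\"ormander condition can be checked only locally and in its weak form. The main theorem of H\"opfner, L\"ocherbach and Thieullen \cite[Theorem 1]{HLT} says that such systems have continuous local densities. A second result \cite[Theorem 2]{HLT} says that these densities are lower semi-continuous in the starting point. Our purpose is to prove both with elementary tools.

Two routes to the main theorem are known. The one taken in \cite{HLT} adapts the estimates of Kusuoka and Stroock \cite{KS} and of De Marco \cite{DM}. It needs Malliavin derivatives of all orders, iterated integration by parts on Wiener space and negative moments of the Malliavin matrix. This route has been shortened by Norris \cite{N}, Komatsu and Takeuchi \cite{KT} and Hairer \cite{Ha}, but the Malliavin matrix and a quantitative estimate for small semimartingales remain at its centre. The other route applies H\"ormander's theorem \cite{Ho} to the forward equation. The difficulty then sits in that theorem, whose usual short proof, due to Kohn \cite{K}, requires pseudodifferential operators, a subelliptic estimate and a bootstrap in Sobolev spaces.

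We use It\^o's formula, the Burkholder--Davis--Gundy inequality, standard facts on ordinary differential equations and Fourier inversion. At the cost of one extra coordinate the noise becomes additive, so that $\langle\xi,X_t\rangle$ is locally a smooth function of the driving path for the uniform norm. A $C^1$ function which is small at the vertices of a well-shaped triangle, and whose gradient varies little, has a small gradient. Since the Brownian graph contains such triangles everywhere, this observation produces a direction in path space along which $\langle\xi,X_t\rangle$ varies quickly. We then resample a small part of the noise and integrate along that one direction. No matrix has to be inverted and no stochastic flow appears. The noise has to be one dimensional, as it is in \cite{HLT}, both for the first step and for the construction of the triangles.

Several ingredients come from earlier work. Estimating a localized Fourier transform on a short time window which depends on the frequency is the scheme of \cite{DM} and \cite{HLT}, and goes back to Bally and Fournier. The passage to additive noise is the transformation of Doss \cite{Do} and Sussmann \cite{Su}. The induction along brackets is the classical one of \cite{KS}, \cite{N}, \cite{Ha}, and the resampling is the interpolation in Mehler's formula. Closest to our Section \ref{sec:dir} are Hairer and Mattingly \cite{HM} and Hairer and Pillai \cite{HP}, who showed that Norris' lemma can be replaced by a deterministic statement on a large set of paths. The former treat Wiener polynomials, the latter use H\"older roughness and rough integrals. We have not seen the three-point argument, or the reduction of the problem to a one dimensional integral, in this context.

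Section \ref{sec:model} sets out the model. In Section \ref{sec:dens} we state the two theorems and deduce them from an estimate for equations with additive noise, which is proved in Section \ref{sec:add}. The appendix (Section \ref{sec:app}) discusses starting points outside the state space.

\section{The Model}\label{sec:model}

Let $b:[0,\infty[\times\R^m\to\R^m$ be smooth, let $\sigma:\R^m\to\R^m$ be measurable, and let $W$ be a one dimensional Brownian motion. As in \cite{HLT}, we suppose that for every $x\in\R^m$ the equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s
\end{equation}
has a unique strong solution up to a lifetime $\zeta$. The solution is taken maximal, so it does not die while it stays in a compact part of an open set where $\sigma$ is locally Lipschitz. Functions of $X_t$ are set to $0$ on $\{\zeta\le t\}$. The assumptions of \cite{HLT} are the following.

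\medskip\noindent{\bf (H1)} There are compact boxes $K_1\subset K_2\subset\cdots$ such that, for every starting point in the state space $E:=\bigcup_nK_n$, the exit time of $X$ from $K_n$ tends to $\infty$ almost surely.

\medskip\noindent{\bf (H2)} For all $n$ and $T$, $\sigma\in C_b^\infty(K_n)$ and $b\in C_b^\infty([0,T]\times K_n)$.

\medskip The set $E$ is a product of intervals, and each of its compact subsets lies in some $K_n$. In particular $\sigma$ is smooth on ${\rm int}\,E$.

\section{Smooth densities for (\ref{sde})}\label{sec:dens}

\subsection{The bracket condition with time dependent drift}

On $[0,\infty[\times{\rm int}\,E$ put $\tilde b=b-\frac12D\sigma\,\sigma$ and consider the vector fields $A_0=\partial_s+\tilde b$ and $A_1=\sigma$, where $s$ is time and $D$ is the space derivative. Let $\Lambda$ be the Lie algebra they generate. The local weak H\"ormander condition of \cite{HLT} at $(t,y_0)$ reads as follows.

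\medskip\noindent{\bf (LWH)} For some $r\in]0,t[$ and $R>0$, we have $B_{5R}(y_0)\subset E$ and $\dim\Lambda(s,y)=m+1$ on $[t-r,t]\times B_{3R}(y_0)$.

\medskip For words $\alpha$ in the letters $0,1$, of length $|\alpha|$, define $V_\emptyset=A_1$ and $V_{i\alpha}=[A_i,V_\alpha]$, that is
\begin{equation}\label{brackets}
V_{0\alpha}=\partial_sV_\alpha+DV_\alpha\,\tilde b-D\tilde b\,V_\alpha,\qquad
V_{1\alpha}=DV_\alpha\,\sigma-D\sigma\,V_\alpha .
\end{equation}
These fields have no time component. By the Jacobi identity, $\Lambda$ is spanned by $A_0$ and the $V_\alpha$. Hence {\bf (LWH)} implies that $B_{3R}(y_0)$ is contained in the open set
\[
O_t:=\{y\in{\rm int}\,E:\ \mbox{the vectors $V_\alpha(t,y)$ span $\R^m$}\}.
\]

\subsection{Local densities}

\begin{theo}\label{th1}
Assume {\bf (H1)} and {\bf (H2)}, and let $t>0$. For every $x\in\R^m$, $X_t$ has a $C^\infty$ density $p_{0,t}(x,\cdot)$ on $O_t$. This density and each of its derivatives are bounded on compact subsets of $O_t$, uniformly in $x$. In particular, if {\bf (LWH)} holds at $(t,y_0)$, then $X_t$ has a continuous density on $B_R(y_0)$.
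\end{theo}

\begin{theo}\label{th2}
Under the same assumptions, $p_{0,t}$ is continuous on $E\times O_t$. If moreover $\sigma$ is locally Lipschitz on $\R^m$, then $p_{0,t}(\cdot,y)$ is lower semi-continuous on all of $\R^m$ for every $y\in O_t$.
\end{theo}

Theorem 2 of \cite{HLT} is stated for $x\in\R^m$, but its proof there takes $x\in E$. We show in Section \ref{sec:app} that outside $E$ the assertion can fail if $\sigma$ is merely measurable.

\medskip We first make the noise additive. Fix $\chi\in C_c^\infty(O_t)$, choose $\chi_1\in C_c^\infty(O_t)$ equal to $1$ on ${\rm supp}\,\chi$, and put $L={\rm supp}\,\chi_1$. Let $\varphi$ be the local flow of $\sigma$ in $O_t$, so that $\partial_u\varphi(u,y)=\sigma(\varphi(u,y))$ and $\varphi(0,y)=y$. For small $\rho>0$, it is smooth and $D_y\varphi$ is invertible near the compact set
\[
Q=\{z=(u,y)\in\R^{1+m}:\ {\rm dist}(z,\{0\}\times L)\le\rho\}.
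\]
Using a cutoff in $z$, choose smooth compactly supported maps $\pi:\R^{1+m}\to\R^m$ and $\beta:[0,t]\times\R^{1+m}\to\R^{1+m}$ such that, for $z$ near $Q$,
\[
\pi(z)=\varphi(z),\qquad \beta(s,z)=\big(0,\ D_y\varphi(z)^{-1}\,\tilde b(s,\varphi(z))\big).
\]
With $v=(1,0,\dots,0)\in\R^{1+m}$ we then have, near $Q$,
\begin{equation}\label{related}
D\pi(z)\,v=\sigma(\pi(z)),\qquad D\pi(z)\,\beta(s,z)=\tilde b(s,\pi(z)).
\end{equation}
Define $\hat V_\alpha$ by (\ref{brackets}) with $(\beta,v)$ in place of $(\tilde b,\sigma)$, starting from $\hat V_\emptyset=v$. By (\ref{related}), the map $(s,z)\mapsto(s,\pi(z))$ carries $\partial_s+\beta$ to $A_0$ and $v$ to $A_1$. It therefore carries brackets to brackets: $D\pi\,\hat V_\alpha=V_\alpha(s,\pi)$ on $Q$. As $\pi(Q)$ is a compact subset of $O_t$, there are $N$ and $c>0$ with
\begin{equation}\label{span}
\max_{|\alpha|\le N}|\langle\theta,D\pi(z)\hat V_\alpha(t,z)\rangle|\ge c\qquad\mbox{for all $z\in Q$ and all unit vectors $\theta\in\R^m$.}
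\end{equation}

Let $\delta=1/n$ with $n$ a large integer, and let $J=[t-\delta,t]$. Let $\Omega$ be the space of continuous real paths on $J$ which vanish at $t-\delta$, with the uniform norm $\|\cdot\|$. Put $\bar W_s=W_s-W_{t-\delta}$ for $s\in J$. For $y\in L$ and $w\in\Omega$, let $Z=Z(y,w)$ solve
\begin{equation}\label{ode}
Z_s=(0,y)+\int_{t-\delta}^s\beta(s',Z_{s'})\,ds'+w(s)\,v,\qquad s\in J.
\end{equation}
Since $\beta$ is bounded, for small $\delta$
\begin{equation}\label{stay}
\|w\|\le\delta^{1/3}\quad\Longrightarrow\quad Z_s\in{\rm int}\,Q\ \mbox{ for all } s\in J.
\end{equation}

From now on, constants and the meaning of ``small $\delta$'' depend only on $t$, the coefficients and the choices just made. They never depend on $x$, $y$, $\xi$, $\delta$ or $w$. We write $O(\delta^\infty)$ for a quantity bounded by $C_q\delta^q$ for every $q$. The main estimate is the following.

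\begin{prop}\label{key}
Let $\kappa=7\cdot12^N$ and $Z=Z(y,\bar W)$. Uniformly in $y\in L$ and $|\xi|\ge\delta^{-4\kappa}$,
\[
\E\big(\chi(\pi(Z_t))\,e^{i\langle\xi,\pi(Z_t)\rangle}\big)=O(\delta^\infty).
\]
\end{prop}

\noindent{\bf Proof of Theorem \ref{th1}.} Put $\hat\mu_x(\xi)=\E_x(\chi(X_t)e^{i\langle\xi,X_t\rangle})$. We distinguish two cases according to the position of $X_{t-\delta}$.

If $X_{t-\delta}\notin L$ and $\chi(X_t)\neq0$, then $\chi_1(X_t)-\chi_1(X_{t-\delta})=1$. By It\^o's formula, $\chi_1(X)$ is, up to time $\zeta$, an It\^o process with bounded drift and diffusion coefficients, since these involve $b$ and $\sigma$ only on $L$. By the Burkholder--Davis--Gundy inequality, the event in question has probability $O(\delta^\infty)$.

On $\{X_{t-\delta}\in L\}$, let $Z=Z(X_{t-\delta},\bar W)$. By (\ref{related}), $\partial_u^2\pi=(D\sigma\,\sigma)(\pi)$ on $Q$. Until $Z$ leaves $Q$, It\^o's formula therefore gives
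\[
d\pi(Z_s)=\big(\tilde b+\tfrac12D\sigma\,\sigma\big)(s,\pi(Z_s))\,ds+\sigma(\pi(Z_s))\,dW_s ,
\]
which is equation (\ref{sde}). Also $\pi(Z_{t-\delta})=X_{t-\delta}$. By pathwise uniqueness for locally Lipschitz coefficients and (\ref{stay}), we have $t<\zeta$ and $X_t=\pi(Z_t)$ unless $\|\bar W\|>\delta^{1/3}$. This exception has probability $O(\delta^\infty)$.

As $\bar W$ is independent of the past at time $t-\delta$, Proposition \ref{key} yields $\hat\mu_x(\xi)=O(\delta^\infty)$ for $|\xi|\ge\delta^{-4\kappa}$. Given a large $\xi$, we take $n=\lfloor|\xi|^{1/(4\kappa)}\rfloor$ and obtain
\[
\sup_{x\in\R^m}|\hat\mu_x(\xi)|\le C_q(1+|\xi|)^{-q}\qquad\mbox{for every $q$.}
\]
By Fourier inversion, the measure $\chi(y)\PP_x(X_t\in dy)$ has a $C^\infty$ density, with all derivatives bounded uniformly in $x$. Since $\chi$ can be chosen equal to $1$ near any compact subset of $O_t$, the theorem follows. \halmos

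\medskip\noindent{\bf Proof of Theorem \ref{th2}.} Let $S=E$ for the first assertion and $S=\R^m$ for the second. In both cases $S$ is locally compact, solutions started in $S$ stay there while alive, and $\sigma$ is Lipschitz on compact subsets of $S$.

Let $x_k\to x$ in $S$, and let $X^k$ and $X$ be the corresponding solutions. Take a compact set $S_0\subset S$ containing $x$, and $\varepsilon>0$ so small that $\{y\in S:{\rm dist}(y,S_0)\le\varepsilon\}$ is compact. Let $\tau$ be the first time at which $X$ leaves $S_0$ or $|X^k-X|$ reaches $\varepsilon$. Gronwall's lemma gives
\[
\E|X^k_{t\wedge\tau}-X_{t\wedge\tau}|^2\le C(S_0,\varepsilon)\,|x_k-x|^2 .
\]
So the probability that $|X^k-X|$ reaches $\varepsilon$ by time $t$, while $X$ stays in $S_0$, tends to $0$. Letting $S_0$ exhaust $S$, we see that $X^k_t\to X_t$ in probability on the event that $X$ is alive at time $t$.

Thus, for continuous $f\ge0$ with compact support, $x\mapsto\E_xf(X_t)$ is lower semi-continuous on $S$. It is continuous when $S=E$, because then $\zeta=\infty$. By Theorem \ref{th1}, $p_{0,t}(x,\cdot)$ is locally Lipschitz on $O_t$, uniformly in $x$. Hence $p_{0,t}(\cdot,y)$ is the uniform limit of such functions as $f$ runs through an approximate identity at $y$, and it inherits both properties. The same Lipschitz bound gives joint continuity. \halmos

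\section{Oscillatory integrals for SDEs with additive noise}\label{sec:add}

In this section we prove Proposition \ref{key}. Fix $y\in L$, write $\xi=\lambda\theta$ with $\lambda=|\xi|$, and put
\[
F(w)=\langle\theta,\pi(Z_t(y,w))\rangle,\qquad a(w)=\chi(\pi(Z_t(y,w))).
\]
We have to bound $\E(a(\bar W)e^{i\lambda F(\bar W)})$. The function $Z-wv$ solves an ordinary differential equation in which $w$ is a parameter. Differentiating it repeatedly and applying Gronwall's lemma, we see that $F$ and $a$ are $C^\infty$ on the Banach space $\Omega$, with
\begin{equation}\label{smooth}
\|D^kF(w)\|+\|D^ka(w)\|\le C_k\qquad(k\ge0,\ w\in\Omega).
\end{equation}

\subsection{Triangles in the Brownian graph}

Let $h$ be a positive integer power of $\delta$, and cut $J$ into cells of length $h$.

\begin{defin}
A path $w\in\Omega$ is $h$-good if every cell $I$ has the following properties.

{\rm(a)} $|w(s)-w(s')|\le h^{1/3}$ for all $s,s'\in I$.

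{\rm(b)} There are $s_1<s_2<s_3$ in $I$ such that, with $\ell=s_3-s_1$,
\[
\ell\ge h^2/2,\qquad w(s_3)=w(s_1),\qquad w(s_2)=w(s_1)+\ell .
\]
\end{defin}

Property (b) says that the graph of $w$ contains the vertices of a triangle with a horizontal base, whose height equals its base.

\begin{lem}\label{good}
The probability that $\bar W$ is not $h$-good is $O(h^\infty)$.
\end{lem}

\noindent{\bf Proof.} In a given cell, (a) fails with probability at most $2\exp(-h^{-1/3}/8)$. For (b), cut the cell into $1/h$ intervals $[s_1,s_1+h^2]$. The events
\[
\{\bar W_{s_1+h^2/2}\ge\bar W_{s_1}+h,\quad \bar W_{s_1+h^2}<\bar W_{s_1}\}
\]
are independent, and by scaling each has probability $\gamma=\PP(W_{1/2}\ge1,\,W_1<0)>0$. On such an event the intermediate value theorem first gives $s_3\in]s_1+h^2/2,s_1+h^2[$. Since $\ell\le h$, it then gives $s_2\in]s_1,s_1+h^2/2]$. So (b) fails with probability at most $(1-\gamma)^{1/h}$. There are at most $1/h$ cells. \halmos

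\medskip Put $h_j=\delta^{12^j}$, and let $G$ be the (closed) set of paths which are $h_j$-good for all $0\le j\le N$. Then $\PP(\bar W\notin G)=O(\delta^\infty)$. Since $h_0=\delta$, every $w\in G$ satisfies $\|w\|\le\delta^{1/3}$.

\subsection{A direction in which the phase varies}\label{sec:dir}

\begin{lem}\label{direction}
For small $\delta$ and every $w\in G$, there is a $C^1$ path $e\in\Omega$ with $\int_J\dot e^2\,ds=1$ and $DF(w)e\ge\delta^\kappa$.
\end{lem}

\noindent{\bf Proof.} The argument is deterministic. Write $Z=Z(y,w)$ and solve the adjoint equation
\[
\dot\Theta_s=-D\beta(s,Z_s)^*\Theta_s,\qquad \Theta_t=D\pi(Z_t)^*\theta .
\]
Both $\Theta$ and $\dot\Theta$ are bounded by a constant. Put
\[
f_\alpha(s)=\langle\Theta_s,\hat V_\alpha(s,Z_s)\rangle,\qquad M_k=\max_{|\alpha|\le k}\ \sup_J|f_\alpha| .
\]
By (\ref{stay}) and (\ref{span}), evaluation at $s=t$ gives $M_N\ge c$.

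\medskip\noindent{\it Step 1.} We show that, for $k<N$ and $h\in\{h_1,\dots,h_N\}$,
\begin{equation}\label{step}
M_{k+1}\le C\,(h^{-2}M_k+h^{1/3}).
\end{equation}
Let $|\alpha|\le k$ and $V=\hat V_\alpha$, and let $I$ be a cell of length $h$. On the rectangle $I\times w(I)$ define
\[
g(s,u)=\langle\Theta_s,V(s,z)\rangle,\qquad\mbox{where } z=Z_s-w(s)v+uv .
\]
By (\ref{ode}), $Z_s-w(s)v$ is $C^1$ with derivative $\beta(s,Z_s)$. So $g$ is $C^1$, and
\begin{align*}
\partial_sg&=\langle\Theta_s,\ \partial_sV(s,z)+DV(s,z)\beta(s,Z_s)-D\beta(s,Z_s)V(s,z)\rangle,\\
\partial_ug&=\langle\Theta_s,\ DV(s,z)v\rangle .
\end{align*}
On the graph $u=w(s)$ we have $z=Z_s$. There $g=f_\alpha$ and, by (\ref{brackets}), $\nabla g=(f_{0\alpha},f_{1\alpha})$. By (a), each of $s$, $\Theta_s$, $Z_s$ and $z$ varies by at most $Ch^{1/3}$ over the rectangle, and so does $\nabla g$.

Now apply the mean value theorem to $g$ along two sides of the triangle provided by (b). For every $s\in I$ we get
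\begin{align*}
f_\alpha(s_3)-f_\alpha(s_1)&=\ell\,f_{0\alpha}(s)+O(\ell h^{1/3}),\\
f_\alpha(s_2)-f_\alpha(s_1)&=(s_2-s_1)f_{0\alpha}(s)+\ell\,f_{1\alpha}(s)+O(\ell h^{1/3}).
\end{align*}
The left hand sides are at most $2M_k$ in modulus, $\ell\ge h^2/2$, and $s_2-s_1\le\ell$. The first line therefore bounds $|f_{0\alpha}(s)|$ by the right hand side of (\ref{step}), and the second then does the same for $|f_{1\alpha}(s)|$. This proves (\ref{step}).

\medskip\noindent{\it Step 2.} For small $\delta$, $k<N$ and $1\le j\le N$, (\ref{step}) shows that
\[
M_k\le h_j^3\quad\Longrightarrow\quad M_{k+1}\le C(h_j+h_j^{1/3})\le h_j^{1/4}=h_{j-1}^3 .
\]
Put $\varepsilon=h_N^3$. If $M_0\le\varepsilon$, then $N$ applications give $M_N\le\delta^3<c$, a contradiction. So $|f_\emptyset|>\varepsilon$ somewhere on $J$. As $f_\emptyset=\langle\Theta,v\rangle$ is $C$-Lipschitz, $|f_\emptyset|\ge\varepsilon/2$ on a subinterval of $J$ of length $\varepsilon^2$. Hence
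\[
\|f_\emptyset\|_{L^2(J)}\ge\varepsilon^2/2\ge\delta^\kappa .
\]

\noindent{\it Step 3.} For a $C^1$ path $e\in\Omega$, the derivative $Y$ of $Z$ in the direction $e$ solves $\dot Y_s=D\beta(s,Z_s)Y_s+\dot e(s)v$ with $Y_{t-\delta}=0$. Thus $\frac{d}{ds}\langle\Theta_s,Y_s\rangle=f_\emptyset(s)\dot e(s)$, and
\[
DF(w)e=\langle\Theta_t,Y_t\rangle=\int_Jf_\emptyset\,\dot e\,ds .
\]
It remains to choose $\dot e=f_\emptyset/\|f_\emptyset\|_{L^2(J)}$. \halmos

\subsection{Proof of Proposition \ref{key}}

Put $\eta=\lambda^{-1/2}\le1$, and let $W'$, $W''$ be independent copies of $\bar W$. Then $\sqrt{1-\eta^2}\,W'+\eta W''$ has the law of $\bar W$. We substitute it for $\bar W$ and condition on $W'=w$. The paths $w\notin G$ contribute $O(\delta^\infty)$. So fix $w\in G$, take $e$ from Lemma \ref{direction}, and note that
\[
\|e\|\le1,\qquad \nu:=\sqrt\lambda\,DF(w)e\ge\delta^{-2\kappa}\delta^\kappa\ge1/\delta .
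\]

The variable $\Gamma=\int_J\dot e\,dW''$ is standard Gaussian. It is uncorrelated with the Gaussian process $W''-\Gamma e$, hence independent of it. We can write
\[
\sqrt{1-\eta^2}\,w+\eta W''=w+\eta(\Gamma e+H),\qquad H=W''-\Gamma e-\frac{1-\sqrt{1-\eta^2}}{\eta}\,w .
\]
Here $H$ is independent of $\Gamma$, and $\|H\|\le\|W''\|+|\Gamma|+1$ has bounded moments of every order.

We condition also on $H$. For $u\in\R$ put
\[
w_u=w+\eta(ue+H),\qquad \Psi(u)=\lambda F(w_u)-\nu u .
\]
What remains is the one dimensional integral
\[
\int_\R\Phi(u)\,e^{i\nu u}\,du,\qquad \Phi(u)=(2\pi)^{-1/2}\,a(w_u)\,e^{i\Psi(u)-u^2/2}.
\]
By (\ref{smooth}) and the choice of $\eta$,
\begin{align*}
|\Psi'(u)|&=\sqrt\lambda\,\big|(DF(w_u)-DF(w))e\big|\le C_2(|u|+\|H\|),\\
|\Psi^{(k)}(u)|&\le C_k\,\lambda\eta^k\le C_k\qquad(k\ge2),
\end{align*}
and all derivatives of $u\mapsto a(w_u)$ are bounded. Hence, for every integer $q\ge0$,
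\[
|\Phi^{(q)}(u)|\le C_q(1+|u|+\|H\|)^q\,e^{-u^2/2}.
\]
Integrating by parts $q$ times, we find
\[
\Big|\int_\R\Phi(u)e^{i\nu u}\,du\Big|\le\nu^{-q}\int_\R|\Phi^{(q)}(u)|\,du\le C_q\,\delta^q(1+\|H\|)^q .
\]
Averaging over $H$ gives a bound $C_q\delta^q$ which is the same for all $w\in G$. Averaging over $w$ completes the proof. \halmos

\section{Appendix: starting points outside $E$}\label{sec:app}

The following example is not used above. It shows that the second part of Theorem \ref{th2} needs some hypothesis on $\sigma$ outside $E$.

Take $m=2$ and $K_n=[0,n]\times[-n,n]$. Let $b(t,x)=(b_1(x_1),b_2(x_1))$ with nondecreasing $b_1,b_2\in C_b^\infty(\R)$. We require $b_1=0$ on $]-\infty,-1]$ and $b_1=1$ on $[-\frac12,\infty[$, as well as $b_2=0$ on $]-\infty,0]$ and $b_2'>0$ on $]0,\infty[$. Let $\sigma(x)=(x_1,0)$ if $x_1\ge0$ or $x_2=0$, and $\sigma(x)=0$ otherwise.

The second component of a solution is constant while the first is negative, and the first stays nonnegative once it is so. Hence (\ref{sde}) has a unique global strong solution from every point, and {\bf (H1)} and {\bf (H2)} hold. The second component of $[A_1,A_0]$ is $x_1b_2'(x_1)$, so {\bf (LWH)} holds at every point of $O_t=]0,\infty[\times\R$.

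The solution started at $(-2,\varepsilon)$ with $\varepsilon\ne0$ does not move, so $p_{0,t}((-2,\varepsilon),\cdot)=0$. For the solution started at $(-2,0)$, put $U_s=e^{W_s-s/2}$. Then
\[
X_{1,s}=U_s\Big(-2+\int_0^sb_1(X_{1,s'})\,U_{s'}^{-1}\,ds'\Big)\ge-2U_s .
\]
With positive probability $U_s<\min(1,t)/4$ on $[t/2,t]$. On this event $b_1(X_{1,s})=1$ on $[t/2,t]$, the integral up to time $t$ exceeds $2$, and $X_{1,t}>0$. Thus $p_{0,t}((-2,0),y)>0$ for some $y\in O_t$, and $p_{0,t}(\cdot,y)$ is not lower semi-continuous at $(-2,0)$.

\end{document}
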